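\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Every real number is a sum of two irrational numbers with superpolynomially growing partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every real number is a sum of two irrational numbers whose $n$th partial quotients are at least $\exp((\log n)^{3/2-o(1)})$. The previous bound, due to Gayfulin and Nesharim, was linear in $n$. For every number that is not a Liouville number we obtain $\exp(n^c)$ with an absolute constant $c>0$. The proofs add choices to an algorithm of Shulga and control them by means of entropy.
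\end{abstract}

\section{Introduction}

For a function $f$ on the positive integers put
$$G(f):=\{\alpha\in\R\setminus\Q\,:\,a_n(\alpha)\ge f(n)\text{ for all large }n\},$$
where $a_n(\alpha)$ denotes the $n$th partial quotient of $\alpha$. Answering a question of Shulga \cite{shulga}, Gayfulin and Nesharim \cite{gn} split every real number into two summands, each of which is rational or has partial quotients tending to infinity. Their summands come from Shulga's algorithm and satisfy $a_n\ge n$. They also found an irrational number for which the algorithm gives $a_n<5n$. We show that other decompositions always do much better.

\begin{thm}\label{thm:main}
Every $\alpha\in\R$ can be written as $\alpha=\beta+\gamma$, where
$$\beta,\gamma\in G\bigl(\exp((\log n)^{3/2-\varepsilon})\bigr)\quad\text{for every }\varepsilon>0.$$
\end{thm}

\begin{thm}\label{thm:dioph}
There is an absolute constant $c>0$ such that every real number that is not a Liouville number is a sum of two elements of $G(\exp(n^c))$.
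\end{thm}

The subject goes back to Hall \cite{hall}, whose summands have partial quotients at most $4$. Cusick \cite{cusick} obtained summands with partial quotients at least $2$, and Shulga \cite{shulga} replaced $2$ by any $k\ge2$ for $\alpha\in[0,\frac1{k-1}]$. By a theorem of Good \cite{good}, the numbers with diverging partial quotients form a set of Hausdorff dimension $1/2$, so the problem has no dimension to spare. We know of no earlier superlinear bound that holds for all $\alpha$.

\subsection{Decompositions with choices}

\begin{defn}
A \emph{state} is a triple $(A,x,y)$ with $A\in\R\setminus\{0\}$ and $x,y\in\R/\Z$. Its \emph{level} is $\log_2|A|$. It is \emph{irrational} if one of its coordinates is. For each $v>0$ with $v\equiv x\pmod 1$, the \emph{move} with parameter $v$ is
$$(A,x,y)\longmapsto(-A/v^2,\ y+A/v,\ 1/v).$$
The move with $v\le1$ is \emph{greedy}. A \emph{path} is a sequence of moves.
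\end{defn}

An infinite path encodes a decomposition whose partial quotients are roughly the numbers $|A|$. Shulga's algorithm uses greedy moves only. Every other move lowers the level, but the next theorem shows that such losses can be turned into gains.

\begin{thm}\label{thm:climb}
Let $0<\varepsilon<1/10$. From every irrational state of sufficiently high level $L$ there is a path of length at most $2^{L^{1/2+\varepsilon}}$ whose levels are at least $L^{3/4-\varepsilon}$ and whose last level is at least $2L$.
\end{thm}

We follow many states at once. Section \ref{sec:climb} shows that most states of a large separated set can double their level. Section \ref{sec:mult} produces large separated sets, at the price of a descent. Section \ref{sec:growth} alternates the two operations.

States are relative configurations in the spirit of Moreira and Yoccoz \cite{my}. The rounds of Section \ref{sec:climb} adapt the multislicing method of B\'enard and He \cite{bh}. We also use the local entropy averages of Hochman and Shmerkin \cite{hs}, Kaufman's proof of Marstrand's theorem \cite{kaufman}, and the Farey triangle of Boca, Cobeli and Zaharescu \cite{bcz}. The versions that we need are proved below.

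\begin{remark}
We do not claim that these rates are optimal. We could not prove Theorem \ref{thm:dioph} for Liouville numbers, or with $c=1$. The main loss in Theorem \ref{thm:main} comes from the accuracy required in Lemma \ref{lem:rational}.
\end{remark}

\section{Basic properties of paths}

\begin{convention}
Logarithms are to base $2$. The letters $C,c$ denote positive absolute constants that may change from line to line. All paths have levels above a large absolute constant, and $o(1)$ refers to the lowest level tending to infinity. We represent $x$ in $(0,1]$. The states of a path are $(A_j,x_j,y_j)$, $j\ge0$, with levels $\ell_j$, signs $\sigma_j=A_j/|A_j|$ and parameters $v_j$.
\end{convention}

A \emph{lift} of a state is a real triple $(A,\xi,\eta)$ with $x\equiv-\sigma\xi$ and $y\equiv\sigma\eta$. It defines the M\"obius map $g(t)=\eta+A/(t-\xi)$. The \emph{digit} of a move is the integer $d=\xi+\sigma v$. The substitution $X=d+1/X'$ turns $(X-\xi)(Y-\eta)=A$ into $(Y-\xi')(X'-\eta')=-A/v^2$, where
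$$\xi'=\eta+|A|/v=g(d),\qquad \eta'=-\sigma/v.$$
This gives a lift of the new state. So a path of even length $m$ satisfies
$$g_m=N^{-1}g_0M,\qquad M=\prod_{j<m\text{ even}}\mat{d_j}110,\qquad N=\prod_{j<m\text{ odd}}\mat{d_j}110 .$$
Since $v_j^2=|A_j/A_{j+1}|$, for $j\ge2$ we have
\begin{equation}\label{eq:digit}
\xi_j=|A_{j-1}A_j|^{1/2}-\sigma_j/v_{j-2},\qquad d_j,\ \xi_j=(1+o(1))|A_{j-1}A_j|^{1/2}.
\end{equation}
Distances between states are taken in the maximum metric of $\R\times(\R/\Z)^2$.

\begin{lem}\label{lem:start}
For each irrational $\alpha$ there are irrational states $s_\alpha$ of arbitrarily high level with the following properties.
\begin{enumerate}
\item An infinite path from $s_\alpha$ gives a decomposition $\alpha=\beta+\gamma$ in which the expansions of $\beta$ and $\gamma$ share a tail with $(d_{2n})$ and $(d_{2n+1})$, respectively.
\item If $\alpha$ is not a Liouville number, then different paths from $s_\alpha$ of the same even length $m$, with levels at most $\Lambda$, end at distance at least $2^{-C_\alpha m\Lambda}$.
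\end{enumerate}
\end{lem}

\begin{proof}
Let $p'/q'$, $p/q$ be consecutive convergents of $\alpha$, and put $N_0=\mat p{p'}q{q'}$, $M_0=\mat0110$, $F=\mat{-1}\alpha01$. The map $g_0=N_0^{-1}FM_0$ has $|A|=(q\alpha-p)^{-2}$ and $\xi=q/(q\alpha-p)\notin\Q$. It defines $s_\alpha$.

Put $X=[d_0;d_2,\ldots]$ and $Y=[d_1;d_3,\ldots]$. Letting $m\to\infty$ in $g_0(M(d_m))=N(\xi_{m+1})$ gives $g_0(X)=Y$, that is, $\alpha=1/X+N_0(Y)$. Equivalent irrational numbers share a tail \cite[Theorem 175]{hw}, which proves the first part.

Suppose two paths end at distance $\delta$. After multiplying $\tilde M,\tilde N$ on the right by integer translations, their final lifts are $\delta$-close. Put $P=M_0\tilde MM^{-1}M_0$ and $P'=N_0\tilde NN^{-1}N_0^{-1}$. These lie in $\mathrm{SL}_2(\Z)$, have entries at most $2^{C_\alpha m\Lambda}$, and $FPF$ is within $2^{C_\alpha m\Lambda}\delta$ of $\pm P'$. The upper left entry of $FPF$ is $P_{11}-\alpha P_{21}$. Hence $P_{21}=0$ unless $\delta$ obeys the claimed bound. Then $P$ is an integer translation taking $1/M(\infty)$ to $1/\tilde M(\infty)$. Both lie in $(-\frac12,\frac12)$, since $|d_0|,|\tilde d_0|\ge|A_0|^{1/2}/2$. So $P=\pm I$ and then $P'=\pm I$. Thus $M(\infty)=\tilde M(\infty)$ and $N(\infty)=\tilde N(\infty)$, and the digits coincide.
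\end{proof}

The \emph{span} of a path is $\sum\ell_j$ and its \emph{descent} is $\sum(\ell_j-\ell_{j+1})_+$.

\begin{lem}\label{lem:lip}
Consider two paths of the same length, the first of span $\Sigma$, and let $\delta\le2^{-C\Sigma}$. Suppose that either they start $\delta$-close and $|v_j-\tilde v_j|\le\frac34$ for all $j$, or they end $\delta$-close and $|1/v_j-1/\tilde v_j|\le\frac34$ for all $j$. Then corresponding states are $2^{C\Sigma}\delta$-close.
\end{lem}

\begin{proof}
The inverse of a move is $(A',x',y')\mapsto(-A'/u^2,1/u,x'+A'/u)$, where $u=1/v\equiv y'$. Both maps are $|AA'|^C$-Lipschitz on balls of radius $|AA'|^{-C}$, and the hypotheses select the same branch for the two paths.
\end{proof}

The inverse formula also shows that moves preserve irrationality. A state close to the start of a path can \emph{shadow} it, that is, use the same digits.

The \emph{code} of a path is the sequence $\lfloor2/v_j+1/2\rfloor$. Equal codes imply $|1/v_j-1/\tilde v_j|\le\frac12$. For $t,V\ge2$,
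\begin{equation}\label{eq:codes}
\text{paths of length $\le t$ with }\textstyle\sum|\ell_{j+1}-\ell_j|\le V\text{ have at most $t^{CV}$ codes.}
\end{equation}
Indeed, only $O(V)$ entries differ from $2$, and their binary lengths sum to $O(V)$.

We identify the matrix $w=\mat{w_1}{w_0}{-w_2}{-w_1}$ with the polynomial $w(t)=w_0+2w_1t+w_2t^2$. The \emph{chart} at a lift is $w\mapsto g\circ(I+w)$. Its derivative at $0$ is
\begin{equation}\label{eq:chart}
\dot\xi=-w(\xi),\qquad \dot A=-Aw'(\xi),\qquad \dot\eta=-Aw''/2.
\end{equation}
If $|A|,|\xi|,|\eta|\le2^{\Lambda+1}$, then on a ball of radius $2^{-C\Lambda}$ the chart is $2^{C\Lambda}$-bi-Lipschitz, with second derivatives at most $2^{C\Lambda}$. Shadowing a path of even length takes $w$ to $w^M=M^{-1}wM$ in the final chart. Let $(Q,Q')$ be the bottom row of $M$, so that $0\le Q'\le Q$. We call $\theta=M(\infty)$ the \emph{direction} and $2\log Q$ the \emph{depth} of the path. From $w^M(t)=\pm(Qt+Q')^2w(M(t))$ we get
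\begin{equation}\label{eq:conj}
\pm w^M(t-Q'/Q)=Q^2w(\theta)\,t^2\pm w'(\theta)\,t+Q^{-2}w''/2.
\end{equation}

Let the levels lie in $[f,\Lambda]$. By \eqref{eq:digit}, each even-numbered digit $d_j$, $j\ge2$, adds $\ell_{j-1}+\ell_j+o(1)\in[f,3\Lambda]$ to the depth. So the span is $O(\text{depth}+\Lambda)$. If the initial lift has $\xi=-\sigma x$ and $v_0=x+k$, then $\theta=\sigma k+o(1)$. If two paths first differ at an even step $j\ge2$, then
\begin{equation}\label{eq:angle}
\log|\theta-\tilde\theta|=\log|v_j-\tilde v_j|-(\text{depth of the first $j+2$ moves})+O(1).
\end{equation}

\section{Projections and their entropies}

All random variables take finitely many values. See \cite{ct} for the standard properties of the entropy $H$. Put $[X]_b=\lfloor2^{\lfloor b\rfloor}X\rfloor$, coordinatewise, and $H_b(X)=H([X]_b)$. The information $I(X|Y)$ is the random variable $-\log\mathbb P(X|Y)$. We have
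\begin{equation}\label{eq:info}
\begin{gathered}
\E\bigl(I(X,X'|Y,Y')-I(X|Y)-I(X'|Y')\bigr)_+\le1,\\
\E\,1_Z\bigl(I(X|Y)-\log n\bigr)_+\le1,
\end{gathered}
\end{equation}
the latter if on the event $Z$ there are at most $n$ values of $X$ for each value of $Y$. Both follow from $t_+\le2^t$.

\begin{lem}\label{lem:three}
Let $w$ be a random polynomial of degree at most $2$, and let $\theta_1,\theta_2,\theta_3\in[-K,K]$ be $\frac12$-separated, $K\ge2$. Then, up to errors $O(\log K)$,
$$\sum_pH_b(w(\theta_p))\ge H_b(w),\qquad\sum_pH_b(w(\theta_p),w'(\theta_p))\ge2H_b(w).$$
\end{lem}

\begin{proof}
The first bound follows from interpolation. Write $w=\sum c_p(t-\theta_p)^2$. The pair $w(\theta_p),w'(\theta_p)$ is linearly equivalent to the two coefficients other than $c_p$. Now use Han's inequality $H(X,Y)+H(X,Z)+H(Y,Z)\ge2H(X,Y,Z)$.
\end{proof}

We need to improve the first bound. We begin with the case of small entropy.

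\begin{lem}\label{lem:sparse}
Let $U,V$ be real random variables on a uniform space with at most $2^h$ points, $h\ge1$. Let $\theta$ range over at least $Cmh$ numbers with $0<|\theta|\le1$, among which each value of $\lceil\log|\theta|\rceil$ occurs at most $m$ times. Then for every integer $n$, on average over $\theta$,
$$H\bigl([U]_n\,\big|\,[U+\theta V]_n\bigr)\le\tfrac1{10}\bigl(H_n(U)+H_n(V)\bigr)+C.$$
\end{lem}

\begin{proof}
Put $\Phi(f,g)=(f+g)/200+C_0fg$ with $C_0$ large. For at most three pairs $(f,g)$ of nonnegative numbers,
\begin{equation}\label{eq:kraft}
\textstyle\sum2^{-f}\le1\ \text{ and }\ \sum2^{-g}\le1\quad\Longrightarrow\quad\sum2^{-\Phi(f,g)}\le1.
\end{equation}
This is clear if all $\Phi\ge2$. Otherwise, by symmetry, one pair has $f_1\le\sqrt{2/C_0}$, and the others satisfy $2^{-f}\le f_1$ and $2^{-g}\le g_1$. The last sum is at most $2^{-1/400}+2f_1^{1/200}$ if $g_1\ge\frac12$, and at most $2^{-f_1/200}+2f_1^{C_0}$ if $g_1<\frac12$. Both bounds are at most $1$.

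For a sample point $\omega$ let $P_t=\mathbb P(|U-U(\omega)|\le2^{-t})$ and $f_t=\log(P_{t-5}/P_{t+5})$, $t\in\Z$. The sum $\sum_{t\le n-5}f_t$ is at most $-10\log P_n\le10h$, and its mean is at most $10H_n(U)$. Define $g_t$ from $V$ in the same way.

Fix $\theta$, let $\tau=-\lceil\log|\theta|\rceil$, and put $\Psi_t=\sum_{i<t}\Phi(f_i,g_{i-\tau})$. We claim that $\sum_Z2^{-\Psi_t}\le1$ whenever $t\le n-4$, the set $Z$ lies in a fibre of $[U+\theta V]_n$, and $U$ is $2^{-t}$-separated on $Z$. This is trivial for very negative $t$.

To pass from $t$ to $t+1$, pick a point of $Z$ with least $\Psi_t$, group it with the points at $U$-distance less than $2^{-t}$, remove the group, and repeat. The picked points are $2^{-t}$-separated. A group has at most three points, with mutual $U$-distances in $[2^{-t-1},2^{-t+1}]$ and hence $V$-distances in $[2^{\tau-t-2},2^{\tau-t+3}]$. Their small balls in the definition of $f_t$ are disjoint and lie in each of the large balls, and likewise for $g_{t-\tau}$. So \eqref{eq:kraft} applies to each group, and the claim follows.

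In a fibre, the maxima of $2^{-\Psi_{n-4}}$ on the atoms of $[U]_n$ therefore sum to at most $17$. By Gibbs' inequality, the conditional entropy is at most $\E\Psi_{n-4}+\log17$. The linear part of $\Phi$ contributes at most $(H_n(U)+H_n(V))/20$. The average of $g_{i-\tau}$ over $\theta$ is at most $10/C$, so for large $C$ the bilinear part contributes at most $H_n(U)/20$.
\end{proof}

In the rest of this section $a,n\ge2$ are integers, $R=na$, and $z=(z_1,z_2)$ is a random point of a square of side $2^{O(a)}$. Put
\begin{gather*}
\iota_i(X)=I\bigl([X]_{(i+1)a}\,\big|\,[X]_{ia}\bigr),\qquad\iota_i=\tfrac12\iota_i(z),\\
\pi_\theta=z_1+\theta z_2,\qquad\ex(\theta)=H_R(\pi_\theta)-\tfrac12H_R(z).
\end{gather*}

\begin{lem}\label{lem:marstrand}
Let $\theta$ range over $4^a$ points of $[-40,40]$ that are $4^{-a}/2$-separated. Then, on average over $\theta$,
$$\sum_{i=0}^{n-2}\E\min(\iota_i,a-\iota_{i+1})\le2\ex(\theta)+O(a+n\log a).$$
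\end{lem}

\begin{proof}
Condition on $[z]_{ia}$ and rescale its square to have side $1$. Let $I_1=2\iota_i$ and $I_2=2\iota_i+2\iota_{i+1}$. Call $(\lfloor I_1\rfloor,\lfloor I_2\rfloor)$ the class of a point. Since $\E I_2\le4a$, the class has entropy $O(\log a)$. The points of a class within distance $r$ of one of them have mass at most
\begin{align*}
C\min(1,r^22^{2a-I_1})&\le Cr2^{a-I_1/2}&&(r\ge2^{-a}),\\
C\min(2^{-I_1},r^22^{4a-I_2})&\le Cr2^{2a-(I_1+I_2)/2}&&(4^{-a}\le r\le2^{-a}).
\end{align*}
Two points at distance $r$ have $4^{-a}$-close projections for a proportion $O(4^{-a}/r)$ of the $\theta$. Sum over dyadic $r$ and apply Jensen's inequality. On average over $\theta$ this gives
$$H_{(i+2)a}(\pi_\theta\,|\,[z]_{ia})\ge\E\min\Bigl(a+\frac{I_1}2,\frac{I_1+I_2}2\Bigr)-O(\log a).$$
The minimum equals $\iota_i+\iota_{i+1}+\min(\iota_i,a-\iota_{i+1})$. By the chain rule, the left sides for $i$ of one parity sum to at most $H_R(\pi_\theta)+O(n)$. Add the two parities.
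\end{proof}

\begin{lem}\label{lem:triple}
Suppose that each of $Y_1,Y_2,Y_3$ is a linear combination of the other two, with coefficients at most $2^\Gamma$ in absolute value, $\Gamma\ge1$. Let $Y=(Y_1,Y_2)$ satisfy $H_0(Y)=O(a)$. Then for each $p$,
$$\sum_{i=0}^{n-1}\E\bigl|\iota_i(Y_p)-\tfrac12\iota_i(Y)\bigr|\le\sum_qH_R(Y_q)-\tfrac32H_R(Y)+O(a+n\Gamma).$$
\end{lem}

\begin{proof}
Replacing $Y$ by another pair $(Y_p,Y_q)$ changes $\iota_i(Y)$ by $O(\Gamma)$ in $L^1$. So by \eqref{eq:info}, the variables $s_{pq}=\iota_i(Y_p)+\iota_i(Y_q)-\iota_i(Y)$ satisfy $\E|s_{pq}|\le\E s_{pq}+O(\Gamma)$. Use $2\iota_i(Y_1)-\iota_i(Y)=s_{12}+s_{13}-s_{23}$ and its permutations, and sum over $i$.
\end{proof}

\section{Compression and climbing}\label{sec:climb}

\subsection{Rounds}

Let $\mathbf s$ be a random state, let all levels be at most $\Lambda$, and let $R\ge C\Lambda$. Divide the values of $\mathbf s$ into \emph{cells} according to $[\mathbf s]_{C_1R}$, where $C_1$ is a large absolute constant. In each cell choose a base state, and a lift of it with $\xi=-\sigma x$, $|\eta|\le1$. Let $w$ be the coordinate of $\mathbf s$ in the chart of its cell, and put $\cC_b=(\text{cell},[w]_b)$.

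A \emph{round} is given by a finite probability space of indices $\omega$ and, for each $\omega$, each $p\in\{1,2,3\}$ and each cell, a path of even length from the base state with depth in $[R,R+3\Lambda]$. For fixed $\omega$, the three directions $\theta_{\omega,p}$ must be $\frac12$-separated points of $[-K,K]$. Every state shadows the path of its cell, which gives a new random state $\mathbf s_{\omega,p}$. The index $p$ is chosen uniformly.

The round has \emph{ambiguity} $\Gamma$ if for each $\omega,p$ its paths can be coloured with $2^\Gamma$ colours in the following way: two paths of one colour that end $2^{-C_1R/2}$-close have equal lengths and $|1/v_j-1/\tilde v_j|\le\frac12$ for all $j$.

\begin{lem}\label{lem:round}
Let $b\ge2C_1R$, $0\le q\le\frac23$ and $0\le R'\le R$. Suppose that
\begin{equation}\label{eq:gain}
\E_{\omega,p}H_{b+R}\bigl(w(\theta_{\omega,p})\,\big|\,\cC_b\bigr)\ge qH_{b+R'}(w\,|\,\cC_b)-\Gamma'.
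\end{equation}
Let $\zeta$ take the values $-R,0,R'$ with probabilities $\frac13,\frac23-q,q$. Then
$$\E_{\omega,p}H_{b+C\Lambda}(\mathbf s_{\omega,p})\ge\E_\zeta H_{b+\zeta-C\Lambda}(\mathbf s)-\Gamma-\Gamma'-C\log K.$$
\end{lem}

\begin{proof}
Fix $\omega,p$, the colour and $[\mathbf s_{\omega,p}]_{b+C\Lambda}$. By Lemma \ref{lem:lip}, this confines $\mathbf s$ to a set of diameter $2^{CR-b}$, and so to $O(1)$ cells. By \eqref{eq:conj}, it leaves $O(1)$ possibilities for $\cC_{b-R}$, $[w'(\theta)]_b$ and $[w(\theta)]_{b+R}$. By the chain rule, $H_{b+C\Lambda}(\mathbf s_{\omega,p})+\Gamma+O(1)$ is at least
$$H(\cC_{b-R})+H_b\bigl(w(\theta),w'(\theta)\,\big|\,\cC_{b-R}\bigr)+H_{b+R}\bigl(w(\theta)\,\big|\,\cC_b\bigr)-C\log K.$$
Apply Lemma \ref{lem:three} to the second term and \eqref{eq:gain} to the third. Up to the stated errors, the average is at least $\E H(\cC_{b+\zeta})$. Finally, $H(\cC_t)\ge H_{t-C\Lambda}(\mathbf s)-O(1)$.
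\end{proof}

We will have $qR'-R/3\ge cR$. Start with the uniform distribution on a $2^{-B}$-separated set $S$. Let $\mu$ be large, put $R=B/\mu$, and perform $\lceil2\mu/c\rceil$ rounds. Iterating Lemma \ref{lem:round} bounds the average final entropy at scale $B/2$ in terms of a random walk that starts at $B/2$ and has steps $\zeta-2C\Lambda$. These steps have mean at least $cR/2$, and only scales $b=O(B)$ occur. By Hoeffding's inequality, the walk stays above $B/4$ and ends above $B+1$, except with probability $Ce^{-c\mu}$. Above $B+1$ the initial entropy is $\log|S|$. So for some choice of indices the final states contain a $2^{-B/2}$-separated set $S'$ with
\begin{equation}\label{eq:halve}
\log|S|\ge\log|S'|\ge(1-Ce^{-c\mu})\log|S|-C\mu(\Gamma+\Gamma'+\log K).
\end{equation}
We call this a \emph{halving}.

\subsection{Sparse rounds}

Let $\mathbf s$ be defined on a uniform space with at most $2^h$ points, $h\ge1$, and have levels at least $f$. Let $D\le f/10$ be a positive integer with $RD\ge C\Lambda h$. For each $p$ take three \emph{trunks}, which start with $v_0=x+10p+i$, $i=1,2,3$, and continue by a default rule that we specify later. A \emph{branch} follows the first trunk up to an even step $j\in[2,R/(40\Lambda)]$, adds one of $2,4,\ldots,2^D$ to the parameter there, and continues by the default rule. The trunks have probabilities $\frac1{22},\frac1{22},\frac{10}{22}$, and the branches share the rest equally.

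\begin{lem}\label{lem:sround}
This round satisfies \eqref{eq:gain} with $q=5/11$, $R'=9R/10$ and $K,\Gamma'=O(1)$.
\end{lem}

\begin{proof}
Condition on $\cC_b$ and put $n=\lfloor b+R\rfloor$. Let $U,V,V'$ be the values of $w$ at the directions of the trunks, and $Y$ its value at the direction of a branch. By interpolation, $Y=\kappa_1(U+\theta V)+\kappa_2V'$ with $\kappa_1\asymp1$ and $\kappa_2=O(1)$. Here $|\theta|$ is comparable to the distance between the directions of the branch and the first trunk. By \eqref{eq:angle}, $2^{-R/10}\le|\theta|\le1$, and each value of $\lceil\log|\theta|\rceil$ occurs $O(1)$ times. The variables $[Y]_n,[V']_n,[U]_n$ leave $O(1)$ possibilities for $[w]_{b+R'}$. So Lemma \ref{lem:sparse} gives, on average over the branches,
$$H_{b+R'}(w)\le H_n(Y)+H_n(V')+\tfrac1{10}\bigl(H_n(U)+H_n(V)\bigr)+O(1).$$
This is \eqref{eq:gain}.
\end{proof}

\begin{prop}[Compression]\label{prop:compress}
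Let $B\ge\Lambda^6$ and $\Delta=C\log B\log\Lambda\le f/2$. Let $S$ be a $2^{-B}$-separated set with levels at least $f$ and $\log|S|\le\Lambda^3$. Consider the paths from $S$ of length at most $B$ with levels at least $f-\Delta$. If none of them reaches level $\Lambda$, then their endpoints contain a $2^{-\Lambda^6}$-separated set $S'$ with
$$\log|S|\ge\log|S'|\ge\log|S|-\Delta\log B.$$
\end{prop}

\begin{proof}
We use at most $\log B$ halvings with $\mu=C\log\Lambda$, made of sparse rounds with $D=1$ and $h=\Lambda^3$. Their total length is $O(B/f)$. By \eqref{eq:halve}, it suffices to find a default rule for which a round lowers the least level by $O(1)$ and has ambiguity $O(\log R)$.

Put $e=|A|^{-1/2}$, so that a move gives $e'=ve$. For $E\ge e$ there is exactly one move with
\begin{equation}\label{eq:farey}
e,e'\le E<e+e'.
\end{equation}
Use this rule with some $E\in[34e_*,35e_*]$, where $e_*$ is the largest initial value of $e$. Replace $E$ by $3E$ after branching. The levels then behave as required.

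A state has at most $|A|^{1/2}+1$ moves to positive levels, and $|S|\le2^R$. So at most $2^{CR}$ paths of span $O(R)$ start at the base states. We can therefore keep $E$ and $3E$ at distance $2^{-CR}$ from all the numbers $e$ and $e+e'$ on these paths. By \eqref{eq:farey}, $1/v$ is the representative of $y'$ in $(E/e'-1,E/e']$, and now it is $2^{-CR}$-far from the ends. So two such moves that end sufficiently close have nearly equal values of $1/v$.

Colour each path by its length and by the code entries of its one or two other moves. These moves have $v>1$, so there are $O(R)$ colours. If $C_1$ is large, backward induction with Lemma \ref{lem:lip} shows that the colouring has the required property.
\end{proof}

\subsection{Dense rounds}

\begin{prop}[Climbing]\label{prop:climb}
Let $\varepsilon>0$ and let $\ell$ be sufficiently large. Let $S$ be a $2^{-\ell^{40}}$-separated set with levels in $[\ell,\ell+1]$ and $\log|S|\ge\ell^{2+\varepsilon}$. Then some path from $S$, of length at most $\ell^{40}$ and descent at most $\ell/2$, reaches level $2\ell$.
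\end{prop}

For the rest of this section we assume that there is no such path, and put $\Lambda=2\ell$. In the next two lemmas, the values of $\mathbf s$ are reached from $S$ by paths of length $o(\ell^{40})$ and descent at most $\ell/8$. We take $\ell^{2+\varepsilon/4}\le R\le\ell^{40}$ and $2C_1R\le b=O(R)$.

Put $a=\lceil\sqrt\ell\,\rceil$ and $K_0=4^a$. Given $\theta_0=O(K_0)$, write
$$w(t)=w(\theta_0)+2^{-b}(t-\theta_0)(z_1+z_2t/K_0).$$
The first lemma says that $z$ cannot fill the plane over long ranges of scales.

\begin{lem}\label{lem:sieve}
There is a multiple $W$ of $a$, with $\ell\le W\le C\ell$, for which the following holds. For each value of $\mathbf s$, all but $O(\ell)$ of the integers $j\in[0,R/W-1]$ can be declared \emph{good} so that, given the cell, $[w(\theta_0)]_{b+R}$ and $[z]_{jW}$, the states for which $j$ is good have at most $C4^W2^{-\ell/10}$ values of $[z]_{(j+1)W}$.
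\end{lem}

\begin{proof}
Choose a large integer $C_2$, put $J=2C_2+20$, and take $W\ge(2J+30)\ell$. Let $c_2>0$ be small in terms of $J$. Put $K_1=\lceil2^{\ell/10}\rceil$.

For a state and an integer $k\in(K_1,2K_1]$, consider the path of depth $O(R)$ that starts with $v_0=x+k$ and is greedy afterwards. By our assumption, its levels lie in $[\ell/2,2\ell]$. Hence all $x_i\ge2^{-\ell}$, and only $O(\ell)$ parameters are less than $1-c_2$. Put $t=b+jW$, and let $m$ be the first even time at which the depth is at least $t-C_2\ell$. Call $j$ \emph{$k$-good} if $v_m,\ldots,v_{m+J}\ge1-c_2$, and good if it is $k$-good for at least half of the $k$. Different $j$ have different $m$, so only $O(\ell)$ integers are not good.

Fix $j$, $k$ and the data in the statement. The remaining states have $2^{\ell-t}$-close coordinates $w$. We move the centre of the chart to one of them; this change of coordinates has derivative $\mathrm{Id}+O(2^{-R})$. By \eqref{eq:conj}, their paths stay $2^{(C-C_2)\ell}$-close up to time $m$, as long as the digits agree. Since all $x_i$ lie in $[2^{-\ell},1]$, the digits do agree. Let $\theta_k$ and $2\log Q$ be the common direction and depth at time $m$. Using the path of the centre, put
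$$r=Q^{-2}\xi_m^{-2}|A_m|^{-J},\qquad\text{so that}\qquad2^{10\ell-W}\le2^tr\le2^{-10\ell}.$$
Let $u$ be the difference of the polynomials $w$ of two states for which $j$ is $k$-good. We claim that
\begin{equation}\label{eq:gap}
|u(\theta_k)|\notin[r/1000,\ r/4].
\end{equation}
Suppose not. Then the first term in \eqref{eq:conj} is at least $2^{-O(\ell)}$, while the other terms, and the effect of moving the centre, are $O(2^{-R})$. Put $p_i=|v_i-\tilde v_i|$. By \eqref{eq:chart}, $p_m=(1+o(1))Q^2\xi_m^2|u(\theta_k)|$, and the coordinates $A_m,y_m$ of the two states differ by $o(|A_m|p_m)$. The formula for a move now gives, by induction on $m\le i<m+J$, that $p_{i+1}=(1+o(1))|A_{i+1}|p_i<\frac12$ and that the other two coordinates differ by $O(p_{i+1})$. Also $|A_{i+1}/A_m|=1+O(Jc_2)$. So $p_{m+J}\ge1/2000$, which contradicts $p_{m+J}\le c_2$.

Rescale the square given by $[z]_{jW}$ to have side $1$, and put $r'=2^tr/|\theta_k-\theta_0|$. Divide the line into intervals of length $r'/5$. By \eqref{eq:gap}, the values of $\pi_{\theta_k/K_0}$ at $k$-good states within one interval have diameter at most $r'/500$. So the $r'/1000$-neighbourhood of all these values lies in a set $T_k$ that has density exactly $\frac14$ in each interval. Put $f_k=1_{T_k}(\pi_{\theta_k/K_0})-\frac14$.

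For $k\ne k'$, the two systems of intervals cut the plane into parallelograms of diameter at most $2^{-9\ell}$, and $f_kf_{k'}$ has integral zero on each. So the integral of $(\sum_kf_k)^2$ over the square is $O(K_1)$. On a square of side $2^{-W}$ that contains a state for which $j$ is good, we have $\sum_kf_k\ge K_1/4$. Such squares therefore have total area $O(1/K_1)$.
\end{proof}

\begin{lem}\label{lem:dround}
There is a round with descent $o(\ell)$ that satisfies \eqref{eq:gain} with an absolute constant $q>\frac13$, with $R'=R$, and with $\Gamma+\Gamma'+\log K=o(R)$.
\end{lem}

\begin{proof}
For each $p$ we use the following paths. They start with $v_0=x+10pK_0+k$ and are greedy unless stated otherwise.
\begin{itemize}
\item One path has $k=0$. Its direction is $\theta_0$.
\item A \emph{fan} of $K_0$ paths has $K_0<k\le2K_0$.
\item Two paths have $k=3K_0$ and $k=4K_0$. Their directions are $K_0\theta_1$ and $K_0\theta_2$.
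\item Pairs of \emph{twins} have $k=5K_0$. Let $J'=\lceil\log\ell\rceil$ and $0\le\nu\le W/J'$. Both twins use $v_2=x_2+\lfloor2^\nu\rfloor$, and $v_i=x_i+1$ for $3\le i<2J'$. At step $2J'$ one adds $1$ to the greedy parameter and the other adds $2$.
\end{itemize}
For twins, $\ell_i=\ell_2-2\nu+O(J')$ when $3\le i\le2J'$. By \eqref{eq:angle}, the logarithm of the distance between their directions is $4(J'-1)\nu+O(J'^2)$ plus a term independent of $\nu$. So we can choose one pair for each $1\le j\le2W/a$, with directions $K_0\beta_j$ and $K_0\gamma_j$, such that
$$\log|\beta_j-\gamma_j|=-(i_0+j)a+O(J'^2),$$
where $i_0$ is a positive integer and $i_0a=O(\ell\log\ell)$. All the paths have descent $o(\ell)$. Colouring them by their codes gives $\Gamma=O(\ell\log\ell)$, by \eqref{eq:codes}.

Condition on $\cC_b$ and $[w(\theta_0)]_{b+R}$. At a cost of $O(a)$, we may assume that $a$ divides $R$. Apply Lemma \ref{lem:triple} to the triples
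$$(\pi_{\theta_1},\pi_{\theta_2},\pi_{\beta_j})\qquad\text{and}\qquad(\pi_{\beta_j},\pi_{\gamma_j},2^{-(i_0+j)a}\pi_{\theta_1}).$$
In both cases $H_R(Y)\ge H_R(z)-O(\ell\log\ell)$. The first triple compares $\iota_i(\pi_{\theta_1})$ and $\iota_i(\pi_{\beta_j})$ with $\iota_i$. The second compares $\iota_i(\pi_{\beta_j})$ with $\iota_{i-i_0-j}(\pi_{\theta_1})$. Summing over $i_0+2W/a\le i<R/a$, we get
\begin{equation}\label{eq:shift}
\sum_i\E|\iota_i-\iota_{i-i_0-j}|\le4\ex(\theta_1)+2\ex(\theta_2)+4\ex(\beta_j)+2\ex(\gamma_j)+o(R).
\end{equation}

Let $\bar\iota_i$ be the average of $\iota_{i-i_0-j}$ over $j$. The scales in this average include a whole window $[j'W,(j'+1)W]$. By \eqref{eq:info} and Lemma \ref{lem:sieve}, the following hold up to errors of mean $O(1)$: always $\iota_i,\bar\iota_i\le a$, and if $j'$ is good then $\bar\iota_i\le(1-c_1)a$. Here $c_1\le\ell/(40W)$ is an absolute constant. So, up to such errors,
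$$\min(\iota_{i-1},a-\iota_i)\ge c_1\iota_{i-1}-|\iota_i-\bar\iota_i|-a\,1_{\{j'\text{ is not good}\}}.$$
The last terms sum to $O(\ell W)=o(R)$. Sum over $i$ and use \eqref{eq:shift} and Lemma \ref{lem:marstrand} for the fan. This bounds $\frac12c_1H_R(z)-o(R)$ by a combination of the numbers $\ex(\theta)$, with fixed nonnegative coefficients of sum $14$. For the corresponding random direction,
$$\E_\theta H_R(\pi_\theta)\ge q'H_R(z)-o(R),\qquad q'=\tfrac12+\tfrac{c_1}{28}.$$
Conditioning on $\cC_b$ only, we obtain
$$H_{b+R}(w)\le H_{b+R}(w(\theta_0))+\frac1{q'}\,\E_\theta H_{b+R}(w(K_0\theta))+o(R).$$
Give the first path probability $q=q'/(1+q')>\frac13$, and distribute the rest according to $\theta$. This proves \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:climb}]
Start with $B=\ell^{40}$, and write $h$ for the logarithm of the size of the current set. While $h<c_0B$, perform halvings with a large $\mu=\mu(\varepsilon)$, made of sparse rounds with the greedy default rule and $D=\lceil C\Lambda h/R\rceil$. By \eqref{eq:codes}, their ambiguity is $O(\ell\log\ell)$. There are at most $40\log\ell$ halvings, so \eqref{eq:halve} keeps $h\ge\ell^{2+\varepsilon/2}$. Each halving multiplies $h/B$ by at least $\frac32$, and each round has descent $O(D)$. So the total descent is $O_\varepsilon(\log\ell+c_0\ell)$. For a small $c_0=c_0(\varepsilon)$ this is at most $\ell/10$, and $D\le\ell/20$.

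Now $h\ge c_0B$. Continue with halvings made of the rounds of Lemma \ref{lem:dround}, with a large absolute $\mu$. Each keeps at least $\frac45$ of $h$. A volume count gives $h\le3B+O(\ell)$ throughout, so $R$ stays in the allowed range. After $O_\varepsilon(1)$ halvings we have $h>4B$, which contradicts the same volume count.
\end{proof}

\section{Multiplying states}\label{sec:mult}

From now on $s_*$ is an irrational state of large level $L$, and $0<\varepsilon<1/10$. We work in one of two cases.
\begin{itemize}
\item[(I)] $\Lambda=2L$, $\lambda=L^{3/4-\varepsilon}$, $\kappa=\sqrt\Lambda$ and $T=2^{C\sqrt\Lambda\log\Lambda}$.
\item[(II)] $\Lambda=L^2$, $\lambda=L^{1/3}$, $\kappa=C_3\log\Lambda$ and $T=(n+1)\Lambda^{C_3+50}$. Here $C_3$ is a large absolute constant, $\alpha$ is irrational and not a Liouville number, and $s_*$ ends a path from $s_\alpha$ of length $n\le L^{C_4}$ with levels at most $L$, where $C_4=2C_3+109$.
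\end{itemize}
Call a path from $s_*$ \emph{admissible} if its levels are at least $\lambda$. Our goal is the following.

\begin{prop}\label{prop:goal}
In both cases, some admissible path of length at most $\Lambda^4T$ reaches level $\Lambda$.
\end{prop}

Until the end of its proof we assume the contrary, so all levels that we meet are less than $\Lambda$. The \emph{weight} of a state is $\wt(s)=|A|^{\kappa/2}$, and the weight of a set is the sum of the weights of its states.

\begin{lem}\label{lem:mult}
Let $S$ be a $2^{-\Lambda^6}$-separated set with levels at least $20\lambda$, reached by admissible paths of length at most $\Lambda^4T/2$. Within $T$ further moves, admissible paths reach a $2^{-T}$-separated set $S'$ with levels at least $13\lambda$ such that either
\begin{enumerate}
\item[(a)] $\log|S'|\ge\Lambda^3$, or
\item[(b)] the levels in $S'$ are less than $16\lambda$ and $\wt(S')\ge\wt(S)/T$.
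\end{enumerate}
\end{lem}

We prove this by letting mass flow along moves. Let $\varphi\ge0$ be a function on $(0,\infty)$, and let $\mu_0$ give each $s\in S$ the mass $\wt(s)$. To form $\mu_{t+1}$, discard the mass of $\mu_t$ below level $15\lambda$. Then send $\varphi(v)$ times the mass of each remaining state along each of its moves with $v\le2^\lambda$. All levels stay at least $13\lambda$.

Put $\check\varphi(u)=u^{-\kappa}\varphi(1/u)$. We will choose a small $\chi\ge2^{-\Lambda}$ such that
\begin{equation}\label{eq:in}
\sum_i\check\varphi(u_i)\le1+C\chi
\end{equation}
whenever the $u_i\in[2^{-\Lambda},2^\Lambda]$ are $2^{-3\Lambda}$-close to distinct members of one residue class modulo $1$.

Let $r_t=2^{-\Lambda^6-Ct\Lambda}$. Then $\int\wt^{-1}d\mu_t\le(1+C\chi)^t$ on every set of diameter less than $r_t$. To see this by induction, group the incoming moves according to the approximate value of $u=1/v$. By Lemma \ref{lem:lip}, each group starts in a set of diameter less than $r_{t-1}$. Each move multiplies the weight by $u^\kappa$, so \eqref{eq:in} completes the induction. Choosing one state from each dyadic cube, and keeping a separated part, we conclude:
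\begin{equation}\label{eq:extract}
\text{every set $Z$ has a $cr_t$-separated subset of weight}\ \ge c(1+C\chi)^{-t}\mu_t(Z).
\end{equation}

Averaging the rule \eqref{eq:farey} over $E$ suggests the function
$$\phi(v)=\max(1,v)^{-\kappa}-(1+v)^{-\kappa}.$$
It satisfies $\check\phi=\phi$, and its sum over the positive members of any residue class is $1$. It is $O(\kappa)$-Lipschitz, so it satisfies \eqref{eq:in}. The terms with $v>2^\lambda$ sum to at most $2^{-\kappa\lambda}$, which will be less than $\chi$. Write $m_t$ for the total mass of $\mu_t$. We say that the flow \emph{sinks} at time $t$ if mass at least $\chi m_t$ lies below level $16\lambda$.

\begin{proof}[Proof of Lemma \ref{lem:mult} in case (II)]
Take $\varphi=\phi$, an integer $t_1\in2^{\kappa+1}\Lambda^3+[0,2]$ with $n+t_1$ even, and $\chi=1/(10t_1)$. Until the flow sinks we have $m_{t+1}\ge(1-2\chi)m_t$. If it sinks by time $t_1$, then \eqref{eq:extract} gives (b). Otherwise $m_{t_1}\ge m_0/2$. Since $\phi\le1-2^{-\kappa}$, some state of $S$ starts at least $\frac12(1-2^{-\kappa})^{-t_1}\ge2^{\Lambda^3}$ surviving paths of length $t_1$. Their endpoints are $2^{-T}$-separated by Lemma \ref{lem:start}, which gives (a).
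\end{proof}

In case (I) different paths may end extremely close together, so we modify $\phi$ to make the mass grow. Put $r=\lceil\sqrt\Lambda\,\rceil$, $\rho=\Lambda^{-100r}$, $\chi=\rho\Lambda^{-9\kappa/4}/12$, and
$$D(x)=\min_{b\in\Z,\,b\ge1}\max\bigl(b,\|bx\|/\rho\bigr),\qquad\psi(x)=\chi\min\bigl(D(x),\Lambda^3\bigr)^{3\kappa/4},$$
where $\|\cdot\|$ is the distance to $\Z$. For $y\in[0,1]$ let $\cL f(y)=\sum_{k\ge1}(k+y)^{-\kappa}f(\frac1{k+y})$. If $b$ attains $D(y)$ and $b'$ is the integer nearest to $by$, then the denominator $kb+b'$ shows that $D(\frac1{k+y})\le(k+y+\rho)D(y)$. Hence
$$\cL\psi\le\tfrac32\psi\sum_{k\ge1}k^{-\kappa/4}\le2\psi,\qquad\cL^2\psi\le2\psi\sum_{j,k\ge1}(jk+1)^{-\kappa/4}\le\psi/2.$$
Define
$$\varphi(v)=\begin{cases}\phi(v)+\psi(v)+1_{\{v\le2^{-\lambda}\}}&\text{if }v\le1,\\ v^{-\kappa}\,(\phi-\cL\psi)_+(1/v)&\text{if }v>1.\end{cases}$$
Then
\begin{equation}\label{eq:out}
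\sum_{v\equiv x}\varphi(v)\ge1+\Psi(x),\qquad\text{where }\Psi(x)=\psi(x)/2+1_{\{x\le2^{-\lambda}\}}.
\end{equation}
For $y\in[\rho,1]$ we have $\phi(y)\ge y/2$ and $\cL\psi(y)\le\rho/6$. So $\varphi(v)\ge v^{-\kappa-1}/4$ for $1<v\le1/\rho$, and $\varphi(v)\ge\frac15$ for $|v-1|\le2\rho$.

Let us check \eqref{eq:in}. The indicator term contributes at most $\chi$. Without it, the sum of $\check\varphi$ over the class of $y\in[0,1)$ equals $1+(\cL\psi-\phi)_+(y)$. This is at most $1+2\chi$, because the excess vanishes for $y\ge\rho$, while $\psi(y)=\chi$ for $y<\rho$. Without that term $\check\varphi$ is also $O(\kappa)$-Lipschitz, apart from a jump of at most $3\chi$ at $1$. This proves \eqref{eq:in}.

The gain $\Psi$ is small only near rationals with small denominators. The next two lemmas show that the flow cannot stay near them.

\begin{lem}\label{lem:rational}
Let $|A|\le2^\Lambda$, $|y|\le1$ and $|\delta|\le2\rho$. If $D(y+\frac A{k-\delta})<\Lambda^3$ for all integers $1\le k\le\Lambda^2$, then $|A\delta|<1/10$.
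\end{lem}

\begin{proof}
There are fractions $a_k/b_k$ with $b_k<\Lambda^3$ within $\Lambda^3\rho$ of these numbers. Put $P(t)=yt^r+\sum_{i=1}^rA\delta^{i-1}t^{r-i}$. Expanding the geometric series gives
$$|k^ra_k/b_k-P(k)|\le2\Lambda^{2r+3}\rho.$$
So the differences of order $r+1$ of the sequence $k^ra_k/b_k$ are less than $\Lambda^{-3(r+2)}$ in absolute value. Their denominators are less than $\Lambda^{3(r+2)}$, so they vanish. Thus $a_k/b_k=\sum_{i=0}^rc_ik^{-i}$ for all $k\le\Lambda^2$. Newton's interpolation formula at $1,\ldots,r+1$ shows that each $c_i$ differs by less than $1/10$ from the corresponding coefficient of $P$. It also shows that $Nc_i\in\Z$, where $N=r!\,b_1\cdots b_{r+1}\le2^\Lambda$.

Suppose that the last nonzero coefficient $c_i$ has $i\ge2$. The integer $N^2c_i$ has $O(\Lambda)$ prime factors, so some prime $p\in(\Lambda^2/2,\Lambda^2]$ does not divide it. Then $p^i$ divides $b_p$, which is impossible since $b_p<\Lambda^3$. Hence $c_2=0$, and $|A\delta|<1/10$.
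\end{proof}

\begin{lem}\label{lem:witness}
Every irrational state of level at least $16\lambda$ met by the flow starts a path of length $m\le5$, with levels at least $15\lambda$, such that $\varphi(v_0)\cdots\varphi(v_{m-1})\Psi(x_m)\ge\Lambda\chi$.
\end{lem}

\begin{proof}
Suppose not. For $j=0,\ldots,4$ in turn we construct moves with $v_j=1-\delta_j$, $|\delta_j|<2\rho$. If $D(x_j)\ge2$, the path constructed so far works, because $2^{3\kappa/4}\ge\Lambda^2$. So $\|x_j\|<2\rho$, which defines $\delta_j$. If a move with parameter $k-\delta_j$, $k\le\Lambda^2$, leads to a state with $D\ge\Lambda^3$, we get a product at least $c\Lambda^{-2\kappa-2}\Lambda^{9\kappa/4}\chi\ge\Lambda\chi$. So Lemma \ref{lem:rational} gives $|A_j\delta_j|<1/10$. If $\delta_j<0$, then $x_j\le2^{-\lambda}$ and $\Psi(x_j)\ge1$. So $\delta_j\ge0$.

Put $t_j=|A_j|/v_j$. Then $t_{j+1}=t_j/(v_jv_{j+1})$, so $0\le t_{j+1}-t_j\le\frac13$. For $j=1,2,3$, the congruence $v_{j+1}\equiv1/v_{j-1}+A_j/v_j$ reads
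$$t_j=n_j-\sigma_j(\delta_{j+1}+\delta_{j-1}/v_{j-1}),\qquad n_j\in\Z.$$
Hence $n_1=n_2=n_3$. Choose $j\in\{1,2\}$ with $\sigma_j=-1$. Then $t_j\ge n_j\ge t_{j+1}\ge t_j$, which forces $\delta_{j-1}=\delta_j=0$ and $|A_j|=n_j$. So the $j$th state is $(-n_j,0,0)$, which is not irrational.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult} in case (I)]
Until the flow sinks, \eqref{eq:out} gives
$$m_{t+1}\ge(1-2\chi)m_t+\int_{\{\text{level}\,\ge15\lambda\}}\Psi\,d\mu_t.$$
With Lemma \ref{lem:witness} this gives $m_{t+6}\ge(1+\Lambda\chi/2)m_t$. So, up to the time of sinking,
$$(1+C\chi)^{-t}m_t\ge\tfrac12(1+\Lambda\chi/3)^{\lfloor t/6\rfloor}\wt(S).$$
If the flow sinks by time $\lceil\Lambda^4/\chi\rceil$, then \eqref{eq:extract} gives (b). Otherwise it gives a set of weight at least $2^{\Lambda^4}$. Each state has weight at most $2^{\Lambda^2}$, so (a) holds.
\end{proof}

\section{Growth rate}\label{sec:growth}

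\begin{proof}[Proof of Proposition \ref{prop:goal}]
All sets below consist of endpoints of admissible paths. A \emph{layer} at level $\ell\ge12\lambda$ is a $2^{-\Lambda^6}$-separated set with levels in $[\ell,\ell+1]$. Note that $\Lambda^6\le\ell^{40}$. Besides Lemma \ref{lem:mult} we use two operations. Each takes at most $T$ moves and does not increase cardinality.

\emph{Regrouping.} Let $S$ be $2^{-T}$-separated, with levels at least $13\lambda$ and $\log|S|\le\Lambda^3$. Restrict to a unit range of levels, apply Proposition \ref{prop:compress} with $B=T$, and restrict to a unit range again. In both cases $\Delta=o(\lambda)$ and $\Delta\log T=o(\kappa\lambda)$. So we get a layer, and the least level drops by $o(\lambda)$. We can preserve either the cardinality or the weight, as we wish, up to a factor $2^{o(\kappa\lambda)}$.

\emph{Raising.} Let $S$ be a layer at level $\ell$ with $\log|S|\ge\ell^{2+\varepsilon}+1$. Apply Proposition \ref{prop:climb} to the set of its states that start no path as in that proposition. It follows that at least half of the states start such a path. Stop these paths when they first reach level $2\ell$, and sort them by the integer part $\ell'$ of the last level and by their code. By \eqref{eq:codes}, some class has at least $2^{-C\ell'\log\Lambda}|S|$ paths. Its endpoints are $2^{-T}$-separated by Lemma \ref{lem:lip}. If $C_3$ is large, their weight is at least $2^{\kappa\ell'/5}\wt(S)\ge2^{2\kappa\lambda}\wt(S)$.

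First suppose that Lemma \ref{lem:mult} ever produces a set with $\log|S'|\ge\Lambda^3$. Keep $\lfloor2^{\Lambda^3}\rfloor$ of its states and alternate regrouping and raising. Each pair of operations multiplies the level by at least $1.9$ and lowers the logarithm of the cardinality by $O(\Lambda^2)$. After $O(\log\Lambda)$ pairs the level exceeds $\Lambda$, a contradiction. So the lemma always gives (b), and all our sets have weight less than $2^{2\Lambda^3}$.

Start with the layer $\{s_*\}$, of weight $2^{\kappa L/2}$. We show that the weight can be doubled repeatedly. A layer at level $\ell<20\lambda$ with weight at least $2^{\kappa L/3}$ satisfies
$$\log|S|\ge\kappa L/4\ge\ell^{2+\varepsilon}+1.$$
In case (I) this uses $(\frac34-\varepsilon)(2+\varepsilon)<\frac32$. Raising and regrouping then multiply its weight by at least $2^{\kappa\lambda}$.

To a layer at level at least $20\lambda$ we apply Lemma \ref{lem:mult}, and we regroup its output, preserving cardinality within its heaviest unit range of levels. This loses a factor at most $2^{o(\kappa\lambda)}$ of the weight. If the new layer has level below $20\lambda$, we continue as in the previous paragraph. Otherwise the level has risen by at least $4\lambda$ during regrouping, and the weight has already doubled.

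Each doubling takes at most $4T$ moves. After $2\Lambda^3$ doublings, well within $\Lambda^4T/2$ moves, we contradict the bound on the weights.
\end{proof}

Case (I) is Theorem \ref{thm:climb}. We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dioph}]
Let $\alpha$ be irrational. Start at a state $s_\alpha$ of high level and apply Theorem \ref{thm:climb} repeatedly, with $\varepsilon$ tending slowly to zero. Let the $i$th stage start at level $L_i$, so that $L_{i+1}\ge2L_i$. If the $j$th state belongs to this stage, then $\log j\le L_i^{1/2+o(1)}$ and $\ell_j\ge L_i^{3/4-o(1)}$. Hence $\ell_j\ge(\log j)^{3/2-o(1)}$. By \eqref{eq:digit} and Lemma \ref{lem:start}, this proves Theorem \ref{thm:main} for $\alpha$.

If $\alpha$ is also not a Liouville number, use case (II) of Proposition \ref{prop:goal} instead, starting with $n=0$. Stop the $i$th stage when it first reaches level $L_i^2$. If $n\le L_i^{C_4}$ at its start, then the total length at its end is at most
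$$n+(n+1)L_i^{2C_3+108}\le L_i^{2C_4}\le L_{i+1}^{C_4}.$$
So the construction continues. During this stage $\ell_j\ge L_i^{1/3}\ge j^{1/(6C_4)}$, which proves Theorem \ref{thm:dioph} for $\alpha$, with $c=1/(7C_4)$.

Finally, let $\alpha=p/q$ in lowest terms, and choose integers with $pq'-p'q=1$. For any positive integers $k_1,k_2,\ldots$ put $Y=[0;q^2k_1,k_2,q^2k_3,k_4,\ldots]$. Then $q^2Y=[0;k_1,q^2k_2,k_3,\ldots]$ and
$$\frac pq=\frac1{q^2Y+qq'}+\frac{pY+p'}{qY+q'}.$$
The summands share tails with $q^2Y$ and $Y$. So they are irrational, and their partial quotients grow as fast as we like.
\end{proof}

\end{document}
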